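\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Bext}{Bext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}
\newcommand{\WFN}{\mathrm{WFN}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ct}[1]{[#1]^{\le\omega}}

\begin{document}
\title{Exactly when $\Bext^2(G,T)$ is trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20K20, 20K40; Secondary 03E05, 03E35, 03E55}
\keywords{Butler groups, balanced extensions, weak Freese--Nation property, consistency proofs}

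\begin{abstract}
Magidor and Shelah showed that $\Bext^2(G,T)$ can be nonzero under GCH. We prove that it vanishes for all torsion-free $G$ and torsion $T$ if and only if CH holds and the countable subsets of every set have the weak Freese--Nation property. Under GCH it suffices to test $T=\bigoplus_p\ZZ/p\ZZ$. Starting from a supercompact cardinal we obtain two models of GCH. In the first, $\Bext^2(G,T)$ always vanishes although very weak square fails. In the second it does not always vanish, and yet every $B_1$-group is a $B_2$-group.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, ``group'' means abelian group. For Butler groups and balanced extensions we follow \cite{DHR,Fu,FuMa}. In particular, a torsion-free group $G$ is a $B_1$-group if $\Bext^1(G,T)=0$ for every torsion group $T$. We are concerned with three questions discussed by Magidor and Shelah \cite{MS}, the third in the special case which they refuted.
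\begin{enumerate}
\item Is every $B_1$-group a $B_2$-group?
\item Does $\Bext^2(G,T)$ vanish whenever $G$ is torsion-free and $T$ is torsion?
\item Is every balanced subgroup of a completely decomposable group a $B_2$-group?
\end{enumerate}

All three answers are positive under CH for groups of cardinality at most $\aleph_\omega$ \cite{DHR}, and in $L$ for all groups \cite{FuMa}. If CH fails, then question 2 has a negative answer \cite{DT}, and question 1 may have one too \cite{ShSt}. From a supercompact cardinal, Magidor and Shelah obtained a model of GCH with a combinatorial property $(*)$, which gives negative answers to questions 2 and 3 at $\aleph_{\omega+1}$. Foreman and Magidor \cite{FoMa} showed that the filtrations used for the positive results exist exactly when their \emph{very weak square} principle holds. Thus there was a sufficient condition for each answer to question 2, with a gap between the two conditions.

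We close this gap. The exact condition turns out to be a property studied in \cite{FKS,FS}.

\begin{definition}
A \emph{WFN map} on a family $\cA$ of sets assigns to each $a\in\cA$ a countable $\Phi(a)\subseteq\cA$, so that whenever $a\subseteq b$ are in $\cA$ there is $c\in\Phi(a)\cap\Phi(b)$ with $a\subseteq c\subseteq b$. We write $\WFN(\kappa)$ if the family $\ct\kappa$ of countable subsets of $\kappa$ has a WFN map. This is the \emph{weak Freese--Nation property} of $\ct\kappa$.
\end{definition}

\begin{theorem}\label{main1}
Assume CH, and let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Bext^2(G,T)=0$ for all torsion-free $G$ with $|G|\le\kappa$ and all torsion $T$.
\item[(b)] Every torsion-free $G$ with $|G|\le\kappa$ admits an $\aleph_0$-prebalanced chain.
\item[(c)] Balanced subgroups of completely decomposable groups of cardinality at most $\kappa$ are $B_2$-groups.
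\item[(d)] $\WFN(\kappa)$.
\end{enumerate}
\end{theorem}

Together with \cite{DT} this gives an equivalence in ZFC.

\begin{cor}
Question 2 has a positive answer if and only if CH holds and $\WFN(\kappa)$ holds for every $\kappa$.
\end{cor}

Under GCH the criterion can be compared directly with $(*)$. Let $\mu$ be an uncountable cardinal of cofinality $\omega$. List the $\omega$-sequences from $\mu$ without repetition as $\langle f_\alpha\mid\alpha<\mu^+\rangle$, and let $F_\alpha$ be the range of $f_\alpha$. Let $S_\mu$ be the set of all $\beta<\mu^+$ of cofinality $\omega_1$ such that some countable set includes $F_\alpha$ for cofinally many $\alpha<\beta$. Modulo a club, $S_\mu$ does not depend on the listing. Consider the statement
\[
(**)_\mu\qquad S_\mu\text{ is stationary in }\mu^+.
\]
For $\mu=\aleph_\omega$, this is what remains of $(*)$ when all its requirements on order types and intersections are deleted, except for countability.

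\begin{theorem}\label{main2}
Assume GCH, and let $\kappa^{\aleph_0}=\kappa$. The conditions of Theorem \ref{main1} fail if and only if $(**)_\mu$ holds for some $\mu<\kappa$. Whenever $(**)_\mu$ holds, there is a torsion-free group $G$ of cardinality $\mu^+$ with
\[
\Bext^2\Bigl(G,\bigoplus_p\ZZ/p\ZZ\Bigr)\ne0 .
\]
\end{theorem}

So the hypothesis of \cite{MS} is replaced by a necessary and sufficient one, and the unspecified torsion group by a fixed countable one. One might expect very weak square to be an equivalent criterion. It is not.

\begin{theorem}\label{main3}
If a supercompact cardinal is consistent, then there is a model of GCH in which very weak square fails at $\aleph_\omega$, and $\Bext^2(G,T)=0$ for all torsion-free $G$ and all torsion $T$.
\end{theorem}

Under CH, a positive answer to question 2 implies a positive answer to question 1 (Theorem \ref{known} below). We show that the converse is not provable, even under GCH. Let RP be the following reflection principle. For every sufficiently large regular $\Theta$ and every stationary $\cS\subseteq[H(\Theta)]^{\omega}$, there is a continuous $\in$-chain $\langle M_i\mid i<\omega_1\rangle$ of countable elementary submodels of $H(\Theta)$ such that $\{i\mid M_i\in\cS\}$ is stationary. RP holds after the Levy collapse of a supercompact cardinal to $\aleph_2$ (\cite{FMS}; see also \cite[Chapter 37]{Je}).

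\begin{theorem}\label{main4}
GCH and RP imply that every $B_1$-group is a $B_2$-group. If a supercompact cardinal is consistent, then so is the conjunction of GCH, RP and $(**)_{\aleph_\omega}$. In such a model question 1 has a positive answer for groups of all cardinalities, while questions 2 and 3 have negative answers.
\end{theorem}

We have not been able to decide question 1 from GCH alone. By the theorems above, a counterexample would require both some $(**)_\mu$ and the failure of RP.

Let us recall the group theoretic results which we use. We write $\chi(g)$ for the characteristic of $g$ and $\mathbf t(g)$ for its type.

\begin{definition}
A pure subgroup $H$ of a torsion-free group $G$ is \emph{$\aleph_0$-prebalanced} if for each $g\in G\setminus H$ there are $h_0,h_1,\ldots\in H$ with the following property. For every $h\in H$ there are $n$ and $l\ge1$ such that
\[
\mathbf t(g-h)\le\mathbf t(lg-h_0)\vee\dots\vee\mathbf t(lg-h_n).
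\]
An \emph{$\aleph_0$-prebalanced chain} is a continuous well-ordered chain of such subgroups, leading from $0$ to $G$, with factors of rank 1.
\end{definition}

\begin{theorem}\label{known}
Let $0\to B\to C\to G\to0$ be balanced exact, with $C$ completely decomposable and $G$ torsion-free.
\begin{enumerate}
\item (Fuchs \cite{Fu}; see also \cite[Theorem 2]{MS}.) $G$ admits an $\aleph_0$-prebalanced chain if and only if $B$ is a $B_2$-group. Under CH this holds if and only if $\Bext^2(G,T)=0$ for all torsion $T$.
\item (Rangaswamy \cite{Ra}.) Under CH, $G$ is a $B_2$-group if and only if $\Bext^1(G,T)=\Bext^2(G,T)=0$ for all torsion $T$.
\end{enumerate}
\end{theorem}

Part 1 shows that (a), (b) and (c) in Theorem \ref{main1} are equivalent, so the issue there is (d). On the set theoretic side, Fuchino and Soukup \cite{FS} derived $\WFN(\kappa)$ from GCH and a form of very weak square. They also refuted $\WFN(\aleph_\omega)$ from GCH and Chang's conjecture for $\aleph_\omega$. The closest predecessor of Theorem \ref{main3} is the model of Jakob and Levine \cite{JL}, which has good but non-approachable points of cofinality $\omega_1$. Like them, we precede a Levy collapse by a Prikry-type forcing. Other debts are noted where they occur.

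Sections 2 and 3 contain the set theory. Sections 4--6 contain the group theory and use no forcing.

\section{The meaning of $(**)$}

A family $\cA$ of countable sets is \emph{hereditary} if it is closed under subsets. It is \emph{countably traced} if, for every countable set $b$, the family $\{a\in\cA\mid a\subseteq b\}$ has a countable cofinal subfamily. Each $\ct X$ is countably traced, and so is a countable union of countably traced families. Any family of cardinality at most $\aleph_1$ has a WFN map: order it in type at most $\omega_1$ and use closed initial segments. Note also that $\WFN(\kappa)$ passes to smaller cardinals. The first lemma is a variant of one in \cite{FKS}.

\begin{lemma}\label{glue}
Let $\cA_i$ $(i<\eta)$ be hereditary families with WFN maps. If each $\cA_{<i}=\bigcup_{j<i}\cA_j$ $(i<\eta)$ is countably traced, then $\bigcup_{i<\eta}\cA_i$ has a WFN map.
\end{lemma}
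\begin{proof}
Let $\Phi_i$ be the given maps. Define $\Phi(b)$ by recursion on the least $i$ with $b\in\cA_i$. Choose a countable cofinal $D\subseteq\{a\in\cA_{<i}\mid a\subseteq b\}$ and put $\Phi(b)=\Phi_i(b)\cup\bigcup_{d\in D}\Phi(d)$. Let $a\subseteq b$, so that $a\in\cA_i$. If $a\notin\cA_{<i}$, then $\Phi_i$ supplies an interpolant. Otherwise $a\subseteq d$ for some $d\in D$, and the induction hypothesis applies to $a$ and $d$.
\end{proof}

\begin{lemma}\label{crit}
Assume GCH. Then $\WFN(\kappa)$ holds if and only if $(**)_\mu$ fails for every uncountable $\mu\le\kappa$ of cofinality $\omega$.
\end{lemma}
\begin{proof}
For $\mu$ as in the statement, put $\cP_\beta=\{\emptyset\}\cup\{F_\alpha\mid\alpha<\beta\}$. By CH, a countable set includes $F_\alpha$ for at most $\aleph_1$ indices $\alpha$.

Let $\Phi$ be a WFN map on $\ct\mu$. For club many $\beta$, the family $\cP_\beta$ is closed under $\Phi$, and $\{\alpha\mid F_\alpha\subseteq c\}$ is bounded below $\beta$ for each $c\in\cP_\beta$. Take such a $\beta$ of cofinality $\omega_1$ and a countable $b\subseteq\mu$. If $\alpha<\beta$ and $F_\alpha\subseteq b$, then $F_\alpha$ is included in a member of the countable family $\Phi(b)\cap\cP_\beta$. Hence these $\alpha$ are bounded below $\beta$, and $\beta\notin S_\mu$.

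We prove the converse by induction on $\kappa$. The case $\kappa=\omega$ follows from CH. If $\cf\kappa>\omega$, apply Lemma \ref{glue} to $\cA_i=\ct i$, $i<\kappa$. Each $\cA_{<i}$ is a countable union of families of the form $\ct X$.

Now let $\kappa=\mu>\cf\mu=\omega$. Call a family \emph{basic} if it is $\bigcup_{n<\omega}\ct{X_n}$ with $X_n\subseteq\mu$ and $|X_n|<\mu$. A basic family has cardinality at most $\mu$ and is countably traced. It has a WFN map by induction and Lemma \ref{glue}. Any $\mu$ countable subsets of $\mu$ lie in one basic family, so we can choose an increasing sequence of basic families $\cQ_\alpha\ni F_\alpha$, $\alpha<\mu^+$. Let $C$ be a club of limit ordinals, disjoint from $S_\mu$, such that $\cQ_{<\beta}=\cP_\beta$ for $\beta\in C$.

For $\beta\in C$ the family $\cQ_{<\beta}$ is countably traced. This is clear if $\cf\beta=\omega$. Otherwise, for each countable $b$, the set $\{\alpha<\beta\mid F_\alpha\subseteq b\}$ is bounded below $\beta$, either because $\beta\notin S_\mu$ or because $\cf\beta>\omega_1$. So all subsets of $b$ in $\cQ_{<\beta}$ belong to a single $\cQ_\gamma$ with $\gamma<\beta$. Now apply Lemma \ref{glue} to $\langle\cQ_\beta\mid\beta\in C\rangle$.
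\end{proof}

We shall use a device of Shelah \cite{Sh79}. Let $\mu$ be singular, and let $\langle\mu_k\mid k<\cf\mu\rangle$ be an increasing cofinal sequence of infinite cardinals below $\mu$. A \emph{matrix} for $\mu$ consists of sets $D_k(\gamma)$, $\gamma<\mu^+$, which increase with $k$ and satisfy
\[
\bigcup_kD_k(\gamma)=\gamma,\qquad |D_k(\gamma)|\le\mu_k,\qquad
\alpha\in D_k(\gamma)\ \Rightarrow\ D_k(\alpha)\subseteq D_k(\gamma).
\]
To obtain one, write $\gamma$ as an increasing union of sets $E_k$ with $|E_k|\le\mu_k$, and recursively put $D_k(\gamma)=E_k\cup\bigcup_{\alpha\in E_k}D_k(\alpha)$. Call $\beta$ \emph{$D$-approachable} if there are $k$ and a cofinal $A\subseteq\beta$ with $A\cap\gamma\subseteq D_k(\gamma)$ for all $\gamma\in A$.

\begin{lemma}\label{appr}
Assume GCH, and let $D$ be a matrix for a singular $\mu$ of cofinality $\omega$. If every $\beta<\mu^+$ of cofinality $\omega_1$ is $D$-approachable, then $(**)_\mu$ fails.
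\end{lemma}
\begin{proof}
The set $Z_k(\gamma)=\bigcup\{F_\alpha\mid\alpha\in D_k(\gamma)\}$ has cardinality less than $\mu$. So for club many $\beta$, the set $\{\alpha\mid F_\alpha\subseteq Z_k(\gamma)\}$ is bounded below $\beta$ for all $k$ and all $\gamma<\beta$. Suppose that such a $\beta$ is in $S_\mu$. Take a cofinal $I\subseteq\beta$ with $\bigcup_{\alpha\in I}F_\alpha$ countable, and let $A,k$ witness approachability.

For $\alpha\in I$ let $\alpha'$ be the next member of $A$. After shrinking $I$ to a cofinal subset and increasing $k$, we have $\alpha\in D_k(\alpha')$ for all $\alpha\in I$. Then every countable subset of $I$ lies in $D_k(\gamma)$ for some $\gamma\in A$. Countably many of the $F_\alpha$ already exhaust $\bigcup_{\alpha\in I}F_\alpha$, so this union lies in one $Z_k(\gamma)$ with $\gamma<\beta$. Thus $I$ is bounded below $\beta$, a contradiction.
\end{proof}

\section{The two models}

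Let $V$ satisfy GCH and have a supercompact cardinal $\kappa$. Put $\mu=\kappa^{+\omega}$ and $\lambda=\mu^+$. Fix a matrix $D$ for $\mu$ with $\mu_k=\kappa^{+k}$, and a one-to-one listing $\langle g_\alpha\mid\alpha<\lambda\rangle$ of the $\omega$-sequences from $\mu$. We begin with a reflection argument of the kind used in \cite{Sh79,MS}.

\begin{claim}\label{refl}
There are $\rho<\kappa$, a stationary $S\subseteq\lambda$, and sets $P_\beta$ $(\beta\in S)$ such that, with $\delta=\rho^{+\omega}$:
\begin{enumerate}
\item $\rho$ is $\rho^{+n}$-supercompact for every $n<\omega$;
\item $P_\beta$ is a cofinal subset of $\beta$ of order type $\delta^+$;
\item $|P_\beta\cap\mu|=\delta$, and $P_\beta$ includes the range of $g_\alpha$ for each $\alpha\in P_\beta$;
\item $|P_\beta\cap D_k(\gamma)|<\delta$ for all $\gamma<\beta$ and $k<\omega$.
\end{enumerate}
\end{claim}
\begin{proof}
It suffices to have (4) for $\gamma\in P_\beta$, since any $D_k(\gamma)$ with $\gamma<\beta$ lies in some $D_m(\gamma')$ with $\gamma'\in P_\beta$. Let $j:V\to M$ witness that $\kappa$ is $\lambda$-supercompact. In $M$, the cardinal $\kappa$ and the set $j[\lambda]$ have the properties required of $\rho$ and $P_\beta$, relative to $j(D)$ and $j(\langle g_\alpha\rangle)$. For (1), note that the relevant measures have cardinality less than $\lambda$, and so belong to $M$. Also $\sup j[\lambda]\in j(C)$ for every club $C\subseteq\lambda$. By elementarity, stationarily many $\beta$ have a suitable $P_\beta$ for some $\rho<\kappa$. We can fix $\rho$ on a stationary subset.
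\end{proof}

Both models are obtained by a forcing of cardinality less than $\kappa$, followed by $\Col(\omega_1,{<}\kappa)$. In both, $\kappa=\aleph_2$, $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$. The set $S$ remains stationary, since the whole forcing has cardinality $\kappa$, and its members have cofinality $\omega_1$.

\begin{proof}[Proof of the consistency statement in Theorem \ref{main4}]
Force with $\Col(\omega,\delta)$ and then with $\Col(\omega_1,{<}\kappa)$. This is essentially the model of \cite{MS}. The first step preserves GCH and the supercompactness of $\kappa$, so GCH and RP hold at the end. In the final listing of $\omega$-sequences, write $g_\alpha=f_{\eta(\alpha)}$. Since $\eta$ is one-to-one, for club many $\beta$ it maps cofinal subsets of $\beta$ to cofinal subsets of $\beta$. For such $\beta\in S$, the countable set $P_\beta\cap\mu$ witnesses $\beta\in S_\mu$.
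\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, given Theorem \ref{main1}]
Let $U_n$ be a normal measure on $P_\rho(\rho^{+n})$. We use a tree version $\mathbb P$ of the diagonal Prikry forcing of Gitik and Sharon \cite{GS}. A condition is a tree of finite sequences $\langle x_0,\dots,x_{n-1}\rangle$, where $x_i\in P_\rho(\rho^{+i})$. It has a stem, and each node of length $n$ extending the stem has a $U_n$-large set of immediate successors. The order is inclusion.

There are $\delta$ stems, and any fewer than $\rho$ conditions with a common stem have a lower bound with that stem. Every sentence can be decided without lengthening the stem. Indeed, call a node decisive if some condition with that stem decides the sentence. A node with a large set of decisive successors is decisive. So a condition whose stem is not decisive could be pruned to one with no decisive node above the stem, which is absurd. It follows that $\mathbb P$ adds no bounded subsets of $\rho$.

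The generic sequence satisfies $\bigcup_nx_n=\delta$, so $\delta$ is collapsed to $\rho$. As $\mathbb P$ has cardinality $\delta^+$ and the $\delta^+$-chain condition, GCH is preserved. By fineness, a set in $V$ of cardinality less than $\delta$ is $U_n$-null for all large $n$, so by genericity it contains only finitely many $x_n$. Coding the $x_n$ by ordinals, we get $x:\omega\to\delta$ whose range is not covered by any \emph{small} set. Here small means: belonging to $V$, and of cardinality less than $\delta$ there.

Let $\theta<\rho$ be weakly compact; it remains so in $V^{\mathbb P}$. Put
\[
\mathbb R=\mathbb P\times\Col(\omega,{<}\theta),\qquad V_1=V^{\mathbb R},\qquad V_2=V_1^{\Col(\omega_1,<\kappa)}.
\]
Both models satisfy GCH, and $\mathbb R$ has the $\delta^+$-chain condition.

Let $\nu$ be uncountable of cofinality $\omega$ in $V_1$. In $V^{\mathbb P}$ it is a singular cardinal of cofinality $\tau<\theta$, with the same successor. Fix a matrix $D'$ for it there. An ordinal $\beta<\nu^+$ of cofinality $\omega_1$ in $V_1$ has cofinality $\theta$ in $V^{\mathbb P}$. Colour the pairs $\alpha<\gamma$ from a cofinal $\theta$-sequence by the least $k<\tau$ with $\alpha\in D'_k(\gamma)$. Weak compactness shows that $\beta$ is $D'$-approachable. In $V_1$ we may restrict $k$ to a cofinal $\omega$-sequence in $\tau$. By Lemmas \ref{appr} and \ref{crit}, WFN holds at every cardinal in $V_1$. It then holds at every cardinal in $V_2$, which has the same countable sets of ordinals. By Theorem \ref{main1}, $\Bext^2(G,T)$ always vanishes in $V_2$.

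\begin{claim}\label{thin}
In $V_2$, every cofinal subset of $(\delta^+)^V$ has a countable subset which is not covered by a small set.
\end{claim}
\begin{proof}
Let $(r,\dot q_0)$ force that $\dot A$ is cofinal. We work in $V$ and define $\mathbb R$-names $\dot q_n,\dot\alpha_n$. Given $\dot q_n$, let $\dot J_n$ name the cofinal set of those ordinals which some extension of $q_n$ forces into $\dot A$. By the chain condition there are pairwise disjoint intervals $I^n_\xi\subseteq\delta^+$ $(\xi<\delta)$, each forced by $r$ to meet $\dot J_n$. Choose the next names so that $r$ forces
\[
\dot\alpha_n\in I^n_{\dot x(n)},\qquad \dot q_{n+1}\le\dot q_n,\qquad \dot q_{n+1}\Vdash\dot\alpha_n\in\dot A .
\]
Let $\dot q$ name a lower bound of the $q_n$. Then $(r,\dot q)$ forces that all $\alpha_n$ are in $\dot A$. If a small set $Z$ contained them all, then the small set $\{\xi\mid\exists n\ Z\cap I^n_\xi\ne\emptyset\}$ would cover the range of $x$.
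\end{proof}

Suppose that $\langle C_\alpha\mid\alpha<\lambda\rangle$ is a very weak square sequence in $V_2$. This means that, for club many $\beta$, the set $C_\beta$ is cofinal in $\beta$ and each of its countable bounded subsets is $C_\alpha$ for some $\alpha<\beta$. Choose $\beta\in S$ in this club with the following closure property: if $\alpha<\beta$ and $C_\alpha\subseteq D_k(\gamma)$ for some $\gamma<\lambda$, then this is so for some $\gamma<\beta$.

Choose increasing cofinal sequences $\pi_i\in P_\beta$ and $\gamma_i\in C_\beta$ $(i<\omega_1)$ with $\pi_i<\gamma_i$. Passing to a subsequence, assume that $\pi_i\in D_k(\gamma_i)$ and $\gamma_i\in D_k(\beta)$ for a fixed $k$. Any countable set of the $\gamma_i$ is some $C_\alpha$ with $\alpha<\beta$, so it lies in $D_k(\gamma)$ for some $\gamma<\beta$. The corresponding $\pi_i$ then lie in $P_\beta\cap D_k(\gamma)$, which is small. Since $P_\beta\in V$ has order type $(\delta^+)^V$, this contradicts Claim \ref{thin}.
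\end{proof}

\section{Groups which admit an $\aleph_0$-prebalanced chain}

In this section we prove that (d) implies (b) in Theorem \ref{main1}. The letter $q$ denotes a prime power, and $P$ a set of prime powers. If $G$ is torsion-free, then $G/qG$ is a free $\ZZ/q\ZZ$-module.

A pure subgroup $H$ of $G$ is \emph{separative} if for each $g\in G$ there is a countable $K\subseteq H$ such that for every $h\in H$ some $k\in K$ satisfies $\chi(g-h)\le\chi(g-k)$. Separative subgroups are $\aleph_0$-prebalanced. Call a continuous chain of separative subgroups \emph{fine} if its factors have cardinality at most $\aleph_1$.

If $H$ is separative, $H'\supseteq H$ is pure and $H'/H$ is countable, then $H'$ is separative: apply the definition to $g-z$, for $z$ in a set of coset representatives. Refining each step in order type at most $\omega_1$, we see that a fine chain from $0$ to $G$ refines to an $\aleph_0$-prebalanced chain. So it suffices to prove the following.

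\begin{lemma}\label{chain}
Assume CH and $\WFN(\kappa)$, where $\kappa\ge\aleph_1$. Every torsion-free group $G$ of cardinality at most $\kappa$ has a fine chain from $0$ to $G$.
\end{lemma}
\begin{proof}
Choose a basis of each $G/qG$, and let $Y$ be the disjoint union of these bases. Fix a WFN map $\Phi$ on $\ct Y$. Put $G_P=\prod_{q\in P}G/qG$, and write $g_P$ for the image of $g\in G$ in $G_P$. Each $u\in G_P$ has a countable support $\supp u\subseteq Y$. We write $\supp g$ for $\supp g_P$ when $P$ consists of all prime powers.

Fix a large regular $\Theta$. A \emph{model} is an $N\prec H(\Theta)$ of cardinality at most $\kappa$ with $\omega_1\subseteq N$, which has $G$, $\Phi$ and the sequence of bases as elements. By CH, a model contains every $P$ and every subset of any of its countable members. It also contains every $u\in G_P$ whose support is included in one of its countable members. A \emph{stack} is a finite, possibly empty, sequence of models $N_1,\dots,N_m$ with $N_i\in N_j$ for $i<j$. This is the device of Davies trees (see \cite{SoSo}), but our models need not be countably closed.

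\begin{claim}\label{stack}
For every stack, $H=\sum_{i\le m}(G\cap N_i)$ is separative in $G$.
\end{claim}
\begin{proof}
We prove purity by induction on $m$. The group $H'=\sum_{i<m}(G\cap N_i)$ is an element of $N_m$. Suppose that $ng-h\in H'$, where $h\in G\cap N_m$ and $n\ge1$. By elementarity, $ng'-h\in H'$ for some $g'\in G\cap N_m$. Then $n(g-g')\in H'$, so $g-g'\in H'$ and $g\in H$.

A similar induction shows:
\begin{equation}\label{lift}
\text{if }g_P\in\sum_{i\le m}(G_P\cap N_i),\text{ then }g_P=h_P\text{ for some }h\in H.
\end{equation}
Indeed, $W=\sum_{i<m}(G_P\cap N_i)$ is an element of $N_m$, and $g_P-u\in W$ for some $u\in G_P\cap N_m$. By elementarity, $g'_P-u\in W$ for some $g'\in G\cap N_m$. Apply the induction hypothesis to $g-g'$.

Now fix $g\in G$ and put $b=\supp g$. There are countably many tuples $c=(c_1,\dots,c_m)$ with $c_i\in\Phi(b)\cap N_i$. For each of them let
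\[
P(c)=\{q\mid\supp(g+qG)\subseteq c_1\cup\dots\cup c_m\}.
\]
Then $g_{P(c)}$ is a sum of elements supported in $c_1,\dots,c_m$ respectively. By \eqref{lift} there is $h_c\in H$ such that every $q\in P(c)$ divides $g-h_c$.

Let $h=h_1+\dots+h_m$ with $h_i\in G\cap N_i$. The set $a_i=b\cap\supp h_i$ belongs to $N_i$, so $\Phi(a_i)\subseteq N_i$. Hence $a_i\subseteq c_i$ for some $c_i\in\Phi(b)\cap N_i$. If $q$ divides $g-h$, then $\supp(g+qG)\subseteq\bigcup_ia_i$, so $q\in P(c)$. Therefore $\chi(g-h)\le\chi(g-h_c)$.
\end{proof}

We prove the following by induction on the cardinal $\nu\in[\aleph_1,\kappa]$. Given a stack with sum $H$ and a set $Z\subseteq H(\Theta)$ with $|Z|\le\nu$, the stack can be extended by a model $N\supseteq Z$ with $|N|\le\nu$, such that there is a fine chain from $H$ to $H+(G\cap N)$.

For $\nu=\aleph_1$, any such extension works, by Claim \ref{stack}. For larger $\nu$, list $Z$ as $\{z_\alpha\mid\alpha<\nu\}$. Build a continuous increasing sequence of models $M_\alpha$ $(\alpha<\nu)$ with $|M_\alpha|\le|\alpha|+\aleph_1$, each of which extends the given stack. Obtain $M_0$ from the case $\aleph_1$. Obtain $M_{\alpha+1}$ by applying the induction hypothesis to the stack $N_1,\dots,N_m,M_\alpha$ and the set $M_\alpha\cup\{z_\alpha\}$. This gives a fine chain from $H+(G\cap M_\alpha)$ to $H+(G\cap M_{\alpha+1})$. Put $N=\bigcup_\alpha M_\alpha$ and concatenate the chains. The terms at limit stages are separative by Claim \ref{stack}.

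The lemma is the case of the empty stack, with $Z=G$.
\end{proof}

\section{A group which decides question 2}

The following test group is a variant of the group in \cite{MS}. Let $\Pi$ be the set of primes and $\kappa$ an infinite cardinal. Let $E$ be the free group with basis $\{x_f\mid f:\Pi\to\kappa\}$. Let $Y_p$ be the $\ZZ/p\ZZ$-space with basis $\{e_\xi\mid\xi<\kappa\}$, and define $\varepsilon_p:E\to Y_p$ by $\varepsilon_p(x_f)=e_{f(p)}$. Put
\[
G^\kappa=E+\sum_{p\in\Pi}p^{-1}\ker\varepsilon_p\ \subseteq\ \QQ E.
\]
This group has cardinality $\kappa^{\aleph_0}$.

For $w\in\QQ E$, the value $\varepsilon_p(w)$ makes sense for almost all $p$. So $Z(w)=\{p\mid\varepsilon_p(w)=0\}$ is defined modulo finite sets. We write $\subseteq^*$ for inclusion modulo finite sets. By localizing, we see that a nonzero $g\in G^\kappa$ has finite height at every prime. For almost all $p$, this height is $1$ if $p\in Z(g)$ and $0$ otherwise. Thus types of nonzero elements, and their joins, correspond to the sets $Z(g)$ and their unions modulo finite sets.

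The next lemma completes the proof of Theorem \ref{main1}.

\begin{lemma}\label{test}
Assume CH. If $G^\kappa$ admits an $\aleph_0$-prebalanced chain, then $\WFN(\kappa)$ holds.
\end{lemma}
\begin{proof}
Let $\langle G_\alpha\rangle$ be the chain, and choose $y_\alpha\in G_{\alpha+1}\setminus G_\alpha$. The $y_\alpha$ form a basis of $\QQ E$. For a set $U$ of indices, let $W(U)$ be the rational span of $\{y_\alpha\mid\alpha\in U\}$. Apply the definition of $\aleph_0$-prebalancedness to all positive multiples of $y_\alpha$. This gives a countable $K_\alpha\subseteq W(\alpha)$ such that, for every $v\in W(\alpha)$, the set $Z(y_\alpha-v)$ is almost covered by finitely many sets $Z(y_\alpha-k)$ with $k\in K_\alpha$.

Following Hill's method (see \cite[Chapter 7]{GT}), call $U$ \emph{closed} if $K_\alpha\subseteq W(U)$ for all $\alpha\in U$. Every countable set of indices lies in a countable closed set.

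\begin{claim}\label{hill}
Let $U,U'$ be closed, $w\in W(U)$ and $w'\in W(U')$. Then $Z(w-w')$ is almost covered by finitely many sets $Z(w'-k)$ with $k\in W(U\cap U')$.
\end{claim}
\begin{proof}
If $w=w'$, take $k=w'$. Otherwise write $w-w'=r(y_\beta-v)$ with $r\ne0$ and $v\in W(\beta)$, and use induction on $\beta$. There are finitely many $k_i\in K_\beta$ such that $Z(w-w')$ is almost covered by the sets $a_i=Z(w-w')\cap Z(y_\beta-k_i)$. It suffices to treat each $a_i$.

If $\beta\in U$, put $w_i=w-r(y_\beta-k_i)\in W(U)$. Then $w_i-w'\in W(\beta)$ and $a_i\subseteq^*Z(w_i-w')$, so the induction hypothesis applies.

Otherwise $\beta\in U'$. Put $w'_i=w'+r(y_\beta-k_i)\in W(U')$. Then $w-w'_i\in W(\beta)$ and $a_i\subseteq^*Z(w-w_i')\cap Z(w'-w'_i)$. Apply the induction hypothesis to $w,w'_i$, and note that $Z(w'_i-k)\cap Z(w'-w'_i)\subseteq^*Z(w'-k)$.
\end{proof}

Identify $\Pi$ with $\omega\times\omega$. For each nonempty $a\in\ct\kappa$, fix a listing $\langle a(n)\mid n<\omega\rangle$ in which every element occurs infinitely often. Define $r_a(m,n)=a(m)$ and $c_a(m,n)=a(n)$. Choose a countable closed $U_a$ with $x_{r_a},x_{c_a}\in W(U_a)$. For $k\in\QQ E$, let $s(k)$ be the union of the ranges of those $f$ for which $x_f$ occurs in $k$. Let $\Psi(a)$ be the countable family of all finite unions of sets $s(k)$ with $k\in W(U_a)$, including the empty union. Put $\Psi(\emptyset)=\{\emptyset\}$. Then
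\begin{equation}\label{cover}
a\cap b\text{ is included in a member of }\Psi(a)\cap\Psi(b).
\end{equation}
To see this for nonempty $a,b$, apply Claim \ref{hill} to $x_{r_a}$ and $x_{c_b}$, obtaining $k_1,\dots,k_n\in W(U_a\cap U_b)$. If $\xi\in a\cap b$, then $r_a(p)=c_b(p)=\xi$ for infinitely many $p$. For some such $p$ and some $i$ we have $\varepsilon_p(k_i)=e_\xi$, and so $\xi\in s(k_i)$.

List $\ct\kappa$ as $\langle b_i\rangle$. Let $\mathcal B_i$ be the closure of $\{b_i\}$ under $\Psi$, and let $\cA_i$ consist of all subsets of members of $\mathcal B_i$. By CH, $|\cA_i|\le\aleph_1$, so $\cA_i$ has a WFN map. Let $b\in\ct\kappa$. By \eqref{cover}, the sets $c\cap b$ with $c\in\Psi(b)\cap\cA_{<i}$ are cofinal among the subsets of $b$ in $\cA_{<i}$. So Lemma \ref{glue} applies.
\end{proof}

The first assertion of Theorem \ref{main2} now follows from Lemma \ref{crit}. For the second, assume GCH and $(**)_\mu$ for the rest of this section. Put $G=G^\mu$ and $T_0=\bigoplus_p\ZZ/p\ZZ$. We shall show that $\Bext^2(G,T_0)\ne0$.

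Let $R$ be the ring of functions $\Pi\to\QQ$ with finite range, modulo those of finite support. It has cardinality $\aleph_1$, and its ideals are generated by characteristic functions $1_a$ of sets $a\subseteq\Pi$. The groups
\[
\cT=\Bigl(\prod_p\ZZ/p\ZZ\Bigr)\Big/T_0\qquad\text{and}\qquad \prod_pY_p\Big/\bigoplus_pY_p
\]
are $R$-modules. The maps $\varepsilon_p$ induce a map $\varepsilon$ from $\QQ E$ to the second of them. Let $L$ be the $R$-module generated by the image of $\varepsilon$.

\begin{lemma}\label{inj}
For an ideal $I$ of $R$, $\Ext^1_R(R/I,\cT)=0$ if and only if $I$ is countably generated. Moreover, the class of modules $M$ with $\Ext^1_R(M,\cT)=0$ is closed under submodules.
\end{lemma}
\begin{proof}
A countably generated ideal is generated by elements $1_{a_n}$ with the $a_n$ pairwise disjoint. A homomorphism into $\cT$ sends them to elements supported on the $a_n$, and these can be glued into a single element. Hence the homomorphism extends to $R$.

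Any other ideal $I$ is the union of a strictly increasing continuous $\omega_1$-chain of countably generated ideals, where each step adds one idempotent. The factors have the form $R/J$ with $J$ proper and countably generated. By Eklof's lemma, $\Ext^1_R(I,\cT)=0$. The same argument, with a countable chain, applies to countably generated $I$. Thus $\Ext^2_R(R/I,\cT)=0$ for all ideals $I$, and $\cT$ has injective dimension at most 1. This gives the last assertion.

Finally, each such $J$ annihilates $1_a$ for some infinite $a$, so $\Hom_R(R/J,\cT)\ne0$. If $I$ is not countably generated, a homomorphism into $\cT$ therefore has at least two extensions at each step of the chain. So $|\Hom_R(I,\cT)|=2^{\aleph_1}>|\cT|$, and some homomorphism does not extend to $R$.
\end{proof}

\begin{lemma}\label{diamond}
$\Ext^1_R(L,\cT)\ne0$.
\end{lemma}
\begin{proof}
Identify $\omega$ with $\Pi$, and let $L_\beta$ be generated by $\{\varepsilon(x_{f_\alpha})\mid\alpha<\beta\}$. Let $C$ be a club of ordinals $\beta$ such that, for every finite $u\subseteq\beta$, the set $\{\alpha\mid F_\alpha\subseteq\bigcup_{\gamma\in u}F_\gamma\}$ is bounded below $\beta$.

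Let $\beta\in C\cap S_\mu$, with countable witness $X\subseteq\mu$. Choose $f:\Pi\to X$ taking every value infinitely often. We claim that the ideal
\[
I=\{r\in R\mid r\varepsilon(x_f)\in L_\beta\}
\]
is not countably generated. Suppose that it is generated by $1_{a_n}$, $n<\omega$. There are finite $u_n\subseteq\beta$ such that $f(p)\in\bigcup_{\gamma\in u_n}F_\gamma$ for almost all $p\in a_n$. Let $\alpha<\beta$ with $F_\alpha\subseteq X$, and put $a=f^{-1}[F_\alpha]$. The restriction of $f$ to $a$ extends to a function $\Pi\to F_\alpha$, whose index is below $\beta$. So $1_a\in I$, and $a$ is almost covered by finitely many $a_n$. The fibres of $f$ are infinite, so $F_\alpha\subseteq\bigcup_{\gamma\in u}F_\gamma$ for a finite union $u$ of the $u_n$. There are countably many such $u$, so these $\alpha$ are bounded below $\beta$. This contradicts the choice of $X$.

Now $R/I$ embeds in $L_\gamma/L_\beta$ for all large $\gamma$. Write $\beta'$ for the successor of $\beta$ in $C$. By Lemma \ref{inj}, after thinning $C$ we have $\Ext^1_R(L_{\beta'}/L_\beta,\cT)\ne0$ for all $\beta\in C\cap S_\mu$.

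The rest is a standard diamond argument (compare \cite[Chapter XII]{EM}). Shelah \cite{Sh10} proved that if $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit$ holds on every stationary set of ordinals below $\mu^+$ whose cofinality differs from $\cf\mu$. Let $P_\beta$ be the free module on $\beta$, and let $K_\beta$ be the kernel of the natural map $P_\beta\to L_\beta$. Take a diamond sequence of homomorphisms $h_\beta:P_\beta\to\cT$, $\beta\in C\cap S_\mu$. We have exact sequences
\[
0\to K_{\beta'}/K_\beta\to P_{\beta'}/P_\beta\to L_{\beta'}/L_\beta\to0 ,
\]
with free middle term. By Lemma \ref{inj}, every homomorphism $K_\beta\to\cT$ extends to $K_{\beta'}$.

Construct a continuous chain of homomorphisms $\psi_\beta:K_\beta\to\cT$, $\beta\in C$, starting with zero. Extend arbitrarily, except when $\beta\in S_\mu$ and $h_\beta$ extends $\psi_\beta$. In that case extend $h_\beta$ to $h':P_{\beta'}\to\cT$. Choose $\zeta:K_{\beta'}/K_\beta\to\cT$ which does not extend to $P_{\beta'}/P_\beta$, and put
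\[
\psi_{\beta'}(z)=h'(z)+\zeta(z+K_\beta).
\]
Suppose that $\bigcup_\beta\psi_\beta$ extends to $h:P_{\mu^+}\to\cT$. Then $h$ extends $h_\beta$ for some $\beta\in C\cap S_\mu$. For this $\beta$, the map $h-h'$ induces an extension of $\zeta$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
Let $C=\bigoplus_{0\ne g\in G}\langle g\rangle_*$. Write $[g]$ for the element $g$ of the summand indexed by $g$, and put $[0]=0$. The natural map $\eta:C\to G$ gives a balanced projective resolution. If $B=\ker\eta$, then $\Bext^2(G,T_0)\cong\Bext^1(B,T_0)$.

Let $d_g=1_{\Pi\setminus Z(g)}$ and $P=\bigoplus_{g\ne0}Rd_g$. This projective module maps onto $L$ by $d_g\mapsto\varepsilon(g)$; let $K$ be the kernel. Define an additive map $\sigma:C\to P$ by $\sigma(r[g])=rd_g$. Then $\sigma(B)\subseteq K$, and in fact $\sigma(B)$ generates $K$. To see this, split an element of $K$ along a finite partition of $\Pi$. It becomes a sum of rational multiples of elements $1_a\sigma(c)\in K$ with $c\in C$. For such an element $a\subseteq^*Z(\eta c)$, so $1_a\sigma(c)=1_a\sigma(c-[\eta c])$, and $c-[\eta c]\in B$.

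By Lemma \ref{diamond}, some $\psi:K\to\cT$ does not extend to $P$. Pull back the sequence
\[
0\to T_0\to\prod_p\ZZ/p\ZZ\to\cT\to0
\]
along $\varphi=\psi\sigma:B\to\cT$. We show that the resulting extension is balanced and does not split.

Let $0\ne b\in B$, and let $a$ be the set of primes dividing $b$. Then $1_a\sigma(b)=0$, so $\varphi(b)$ has a representative $(t_p)$ which vanishes on $a$. Send $rb\in\langle b\rangle_*$ to the sequence which is $0$ on $a$ and $rt_p$ elsewhere. This lifts $\varphi$ on $\langle b\rangle_*$. Hence the extension is balanced.

If it splits, then $\varphi$ lifts to a map $B\to\prod_p\ZZ/p\ZZ$. By pure-injectivity, this lift extends to a map $\hat\varphi$ on $C$. The sequence $\hat\varphi([g])$ vanishes at all primes dividing $g$. So $d_g\mapsto\hat\varphi([g])+T_0$ defines an $R$-homomorphism $P\to\cT$. It agrees with $\psi$ on $\sigma(B)$, and hence on $K$, a contradiction.
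\end{proof}

\section{$B_1$-groups under reflection}

It remains to prove the first assertion of Theorem \ref{main4}. Assume GCH and RP. Being a $B_1$-group is not inherited by pure subgroups, so we work with a weaker property which is. The pressing-down arguments below are modelled on those for Baer modules \cite{EF}. The use of reflection parallels its use for openly generated Boolean algebras (see \cite{FR}).

As before, $q$ is a prime power and $P$ a set of prime powers. Put $G(P)=\bigcap_{q\in P}qG$, with $G(\emptyset)=G$. A pure subgroup $H$ is balanced in $G$ exactly when every map $G(P)\to(G/H)(P)$ is onto. Free $\ZZ/q\ZZ$-modules are injective, so $H/qH$ is a direct summand of $G/qG$ whenever $H$ is pure.

\begin{definition}
A \emph{system} on a torsion-free group $G$ consists, for each $q$, of a $\ZZ/q\ZZ$-module $T_q$, an increasing sequence of submodules $V^i_q$ $(i<\omega_1)$ with union $G/qG$, and homomorphisms $\psi^i_q:V^i_q\to T_q$. We require an \emph{error function} $n:[\omega_1]^2\to\omega$ such that $\psi^j_q$ extends $\psi^i_q$ whenever $i<j$ and $q\ge n(i,j)$.

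The system defines a homomorphism $\varphi:G\to\prod_qT_q/\bigoplus_qT_q$. Namely, $\varphi(g)$ is the class of $(\psi^i_q(g+qG))_q$ for any sufficiently large $i$. The system is \emph{trivial} if $\varphi$ lifts to a homomorphism $(u_q)_q:G\to\prod_qT_q$. We call $G$ \emph{tame} if all systems on it are trivial.
\end{definition}

\begin{lemma}\label{tame}
$B_1$-groups are tame, and pure subgroups of tame groups are tame.
\end{lemma}
\begin{proof}
On a countable subgroup, $\varphi$ is lifted by $(\psi^i_q)_q$ for one large $i$. So the extension of $\bigoplus_qT_q$ by $G$ obtained by pulling back along $\varphi$ is balanced. If $G$ is a $B_1$-group it splits, and this gives a lift of $\varphi$. A system on a pure subgroup $H$ extends to $G$, by taking it to be zero on a complement of each $H/qH$.
\end{proof}

For a subgroup $A$ of $G$, put $\Delta(g,A)=\{q\mid g\in A+qG\}$.

\begin{lemma}\label{ladder}
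Let $G$ be tame, and let $\langle A_i\mid i<\omega_1\rangle$ be a continuous chain of countable pure subgroups. Let $S$ be the set of limit ordinals $i$ for which some $g_i\in G$ satisfies $\Delta(g_i,A_i)\ne\Delta(g_i,A_j)$ for all $j<i$. Then $S$ is not stationary.
\end{lemma}
\begin{proof}
Let $W_q$ be a complement in $G/qG$ of the image of $\bigcup_iA_i$. Let $V^i_q$ be the sum of $W_q$ and the image of $A_i$. Let $T_q$ be free over $\ZZ/q\ZZ$ with basis $\{e_j\mid j<\omega_1\}$, and let $T_q^{<i}$ be the span of $\{e_j\mid j<i\}$. We define $\psi^i_q:V^i_q\to T_q^{<i+1}$ by recursion, starting with zero and extending arbitrarily at successor steps.

At a limit $i$, choose $j_0<j_1<\cdots$ cofinal in $i$. Choose $m_0<m_1<\cdots$ such that $\psi_q^{j_n}$ extends $\psi_q^{j_l}$ whenever $l<n$ and $q\ge m_n$. For $m_n\le q<m_{n+1}$, let $\psi^i_q$ be an extension of $\psi^{j_n}_q$ with values in $T^{<i}_q$. For $q<m_0$, let it be zero. This preserves the coherence required of a system.

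If $i\in S$ we make an adjustment. Each set $\Delta(g_i,A_i)\setminus\Delta(g_i,A_{j_n})$ is infinite, since a finite set would be absorbed by a later $A_j$. So we can arrange that $[m_n,m_{n+1})$ contains a member $q_n$ of this set. For $q=q_n$, the element $g_i+qG$ lies in $V^i_q\setminus V^{j_n}_q$. Add to $\psi^i_q$ a homomorphism into $\langle e_i\rangle$ which vanishes on $V^{j_n}_q$ but not at $g_i+qG$.

Let $(u_q)$ trivialize this system. For club many $i$, we have $u_q(A_i)\subseteq T_q^{<i}$ for all $q$. Suppose that such an $i$ is in $S$. Then $u_{q_n}(g_i)\in T_{q_n}^{<i}$ for every $n$, whereas $\psi^i_{q_n}(g_i+q_nG)\notin T_{q_n}^{<i}$. But these two values agree for almost all $n$.
\end{proof}

\begin{lemma}\label{bal}
Let $G$ be tame and $\Theta$ a large regular cardinal. There is a function $h:H(\Theta)^{<\omega}\to H(\Theta)$ such that $G\cap N$ is balanced in $G$ whenever $N\prec H(\Theta)$ is closed under $h$ and $\omega_1\cup\{G\}\subseteq N$.
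\end{lemma}
\begin{proof}
Consider the countable $M\prec H(\Theta)$ with $G\in M$ for which some $g\in G$ satisfies $\Delta(g,G\cap M)\ne\Delta(g,A)$ for every countable pure subgroup $A\in M$. If they formed a stationary set, RP would give a chain $A_i=G\cap M_i$ contradicting Lemma \ref{ladder}. So there is $h$ such that none of these $M$ is closed under $h$.

Let $N$ be as stated, let $g\in G$, and put $P=\Delta(g,G\cap N)$. Choose a countable $M\prec N$, closed under $h$ and containing $G$, with $\Delta(g,G\cap M)=P$. Then $P=\Delta(g,A)$ for some countable subgroup $A\in N$. Choose $a_q\in A$ with $g-a_q\in qG$ for each $q\in P$. By CH, the sequence $\langle a_q\mid q\in P\rangle$ belongs to $N$. By elementarity, some $g'\in G\cap N$ satisfies the same congruences. Then $g-g'\in G(P)$, so $g-g'$ is proper with respect to $G\cap N$.
\end{proof}

The next lemma is what allows the induction to pass to factor groups.

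\begin{lemma}\label{quot}
Let $G$ be tame of regular cardinality $\theta>\aleph_2$. Suppose that $G$ is the union of a continuous chain $\langle G_\alpha\mid\alpha<\theta\rangle$ of pure subgroups of smaller cardinality. Then, for club many $\alpha$, all the groups $G_\beta/G_\alpha$ $(\alpha<\beta<\theta)$ are tame.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{tame} we can pass to a subchain in which $K_\alpha=G_{\alpha+1}/G_\alpha$ is not tame for all $\alpha$ in a stationary set $S$. We may assume that $G_0=0$. There are only $2^{\aleph_1}<\theta$ error functions. So, after shrinking $S$, we can choose nontrivial systems on the $K_\alpha$, $\alpha\in S$, with a common error function. Let $T_{\alpha,q}$ be their target modules. For $\alpha\notin S$ take the zero system.

Choosing complements, write $G/qG=\bigoplus_\alpha K_\alpha/qK_\alpha$, with $G_\beta/qG_\beta$ equal to the sum over $\alpha<\beta$. Because the error function is common, the direct sum of our systems is a system on $G$, with targets $T_q=\bigoplus_\alpha T_{\alpha,q}$. Let $(u_q)$ trivialize it. There is $\alpha\in S$ such that $u_q(G_\alpha)\subseteq\bigoplus_{\beta<\alpha}T_{\beta,q}$ for all $q$. The $T_{\alpha,q}$-components of the $u_q$, restricted to $G_{\alpha+1}$, then factor through $K_\alpha$. They trivialize the system on $K_\alpha$, a contradiction.
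\end{proof}

At singular cardinals we use Shelah's singular compactness theorem in the following form (see \cite[Chapter 7]{GT} or \cite[Example 5.11]{BR}). Let $\cS$ be a set of modules, each presented by at most $\nu_0$ generators and relations, where $\nu_0$ is infinite. Let $M$ be generated by $\theta$ elements, where $\theta>\nu_0$ is singular. Suppose that, for each regular $\nu$ with $\nu_0<\nu<\theta$, the module $M$ has a family of $\cS$-filtered submodules, each generated by fewer than $\nu$ elements, with these properties: it contains $0$, it is closed under unions of well-ordered chains of length less than $\nu$, and every subset of $M$ of cardinality less than $\nu$ lies in one of its members. Then $M$ is $\cS$-filtered.

\begin{lemma}\label{filt}
Every tame group $G$ is the union of a continuous chain, starting at $0$, in which each term is balanced in the next and the factors have cardinality at most $\aleph_2$.
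\end{lemma}
\begin{proof}
We use induction on $\theta=|G|$, and may assume that $\theta>\aleph_2$.

Let $\theta$ be regular. By Lemmas \ref{bal} and \ref{quot}, $G$ is the union of a continuous chain of balanced subgroups of smaller cardinality with tame factors. Its first term is tame too. Apply the induction hypothesis to the first term and to the factors, and take preimages. Balancedness is preserved, since a composite of surjections is a surjection.

Let $\theta$ be singular. Let $\Lambda$ be the free ring on symbols $\pi_P,\iota_P$; it has cardinality $\aleph_1$. For a torsion-free group $H$, make $H^\sharp=\bigoplus_PH(P)$ into a $\Lambda$-module as follows. The symbol $\pi_P$ acts as the projection onto the $P$-th summand. The symbol $\iota_P$ acts as that projection followed by the inclusion into the summand $H(\emptyset)$. Pure subgroups give submodules, and unions of chains are respected. If $H$ is balanced in $H'$, then $H'^\sharp/H^\sharp\cong(H'/H)^\sharp$.

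Let $\cS$ consist of the modules $K^\sharp$ with $K$ torsion-free and $|K|\le\aleph_2$, taken up to isomorphism. By induction and Lemma \ref{tame}, $H^\sharp$ is $\cS$-filtered for every pure $H\subseteq G$ with $|H|<\theta$. By singular compactness, $G^\sharp$ has an $\cS$-filtration $\langle M_\alpha\rangle$. Put $H_\alpha=\pi_\emptyset M_\alpha$.

Each module in $\cS$ is torsion-free as a group, and has no nonzero element $z$ with $\pi_Pz=z$ and $\iota_Pz=0$. Both properties pass to $\cS$-filtered modules, and so hold for $G^\sharp/M_\alpha$. The first shows that $H_\alpha$ is pure, and the second that $M_\alpha=H_\alpha^\sharp$. Hence $H_{\alpha+1}^\sharp/H_\alpha^\sharp\cong K^\sharp$ for some $K$ with $|K|\le\aleph_2$. Applying $\pi_\emptyset$ identifies $K$ with $H_{\alpha+1}/H_\alpha$. Applying $\iota_P$ then shows that $H_{\alpha+1}(P)$ maps onto $K(P)$. So $H_\alpha$ is balanced in $H_{\alpha+1}$.
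\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main4}]
Let $G$ be a $B_1$-group, and let $\langle H_\alpha\rangle$ be a chain given by Lemmas \ref{tame} and \ref{filt}. Induction on $\beta$ shows that $H_\alpha$ is balanced in $H_\beta$ for all $\beta\ge\alpha$, and therefore in $G$. By Lemmas \ref{crit} and \ref{chain}, each factor $H_{\alpha+1}/H_\alpha$ has a fine chain. We check that the preimage $K$ of a term of this chain is separative in $G$.

First let $g\in H_{\alpha+1}$, and use bars for cosets modulo $H_\alpha$. Let $\bar k_n$ $(n<\omega)$ witness the separativity of $K/H_\alpha$ for $\bar g$. Since $H_\alpha$ is balanced, we can choose representatives $k_n$ with $\chi(g-k_n)=\chi(\bar g-\bar k_n)$. For any $k\in K$ there is then an $n$ with
\[
\chi(g-k)\le\chi(\bar g-\bar k)\le\chi(g-k_n).
\]
A general element of $G$ has the form $g'+g$, with $g\in H_{\alpha+1}$ and $g'$ proper with respect to $H_{\alpha+1}$. Since $\chi(g'+g-k)=\chi(g')\wedge\chi(g-k)$, the same $k_n$ work for it.

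Thus $G$ has a fine chain, and so admits an $\aleph_0$-prebalanced chain. By Theorem \ref{known}, $\Bext^2(G,T)=0$ for all torsion $T$, and $G$ is a $B_2$-group. The consistency statement was proved in Section 3. In that model, questions 2 and 3 have negative answers by Theorem \ref{main2}.
\end{proof}

\end{document}
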